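\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The $r$-component random Blume-Capel model on the cubic lattice:
proof of a first order inverse transition with purely random couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Blume-Capel spin glass in which an active
spin can lie along one of $r$ axes. The couplings are nearest-neighbor,
Gaussian and of zero mean, and there is no other interaction. For every
sufficiently large fixed $r$ we prove that the infinite system has a line
of first order transitions between an almost empty paramagnet and an
almost full, locally frozen phase. On an explicit interval of temperatures
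the transition has latent heat and is inverse: the frozen phase is reached
by heating. The proof exchanges domains between different samples and
bounds the cost of the exchange by information inequalities. In the dense
phase, the overlap on finite windows approaches the one-step replica
symmetry breaking form as $r$ grows. The case $r=1$, for which the
evidence is numerical, and long-range order of the overlap are not settled
here.
\end{abstract}

\maketitle

\section{Introduction}

A transition is called \emph{inverse} when heating produces the phase
that one would normally expect at low temperature, so that a fluid
solidifies while absorbing heat. Examples range from the helium isotopes
to polymer melts and solutions \cite{SS,LPC}. If the solid is amorphous,
one speaks of \emph{inverse freezing}. The simplest models are Blume-Capel
(BC) spin glasses, in which each site is either vacant or carries an
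active spin with random couplings to its neighbors.

The mean-field picture is well developed. In the replica solution of the
Ghatak-Sherrington model \cite{GS} there is a first order line along which
the spin glass (SG) has more entropy than the paramagnet (PM) \cite{CL}.
Schupper and Shnerb obtained inverse transitions by making the active
states degenerate \cite{SS}. First order transitions also occur in spin-1
random energy and random orthogonal models \cite{Mottishaw,Sellitto}.

In three dimensions the evidence is conflicting. Leuzzi, Paoluzzi and
Crisanti \cite{PLC,LPC} simulated the cubic lattice with symmetric $\pm1$
bonds and found first order inverse freezing, using sides up to $15$ in
the coexistence region. Renormalization on hierarchical lattices gives a
continuous PM/SG transition instead \cite{OB,ACL}. The question is
delicate because disorder can round a transition on scales beyond those
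simulated \cite{IW}. In two dimensions it removes the jump of the quantity
conjugate to the disorder \cite{AW}.

The closest rigorous work on coexistence in three dimensions concerns the
random field Ising model \cite{FFS,BK,DZ} and its generalization by Chen
\emph{et al.} \cite{Chen}. These results start from a nonrandom
Hamiltonian with a positive surface tension and phases related by a
symmetry, and add weak disorder. A BC spin glass has none of these
features. Its interaction is entirely random, no symmetry relates the two
phases, and the ground states of the dense phase are unknown.

In this work we prove that a first order inverse transition occurs in such
a system. We keep the cubic lattice and the purely random, symmetric,
nearest-neighbor interaction of Ref.~\cite{LPC}. We take Gaussian bonds
and give each active spin $r$ possible axes, with $r$ large but fixed.
Unlike the degenerate states of Ref.~\cite{SS}, different axes have
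independent couplings. Without vacancies this is a spin-flip symmetric
version of the lattice random energy model of Refs.~\cite{CFP,FPR}. The
use of many states to obtain a first order transition goes back, for
nonrandom models, to Koteck\'y and Shlosman \cite{KS}. We know of no
earlier published proof of a density jump on the cubic lattice when the
only interaction is a symmetric random exchange.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:char} gives
the criterion for a first order transition. Section~\ref{sec:exchange}
develops the method. Section~\ref{sec:results} states the theorem and
establishes the transition and its inverse character.
Section~\ref{sec:nature} treats the overlap in the dense phase, and
Sec.~\ref{sec:concl} concludes.

\section{Model and order parameters}
\label{sec:model}

Let $\Lambda$ be the periodic cubic lattice of side $L=2^\ell$, with
$N=L^3$ sites. The spins take values $s_x\in\{0,\pm e_1,\dots,\pm e_r\}$,
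where the $e_i$ are the coordinate vectors of $\mathbb{R}^r$. A site is
\emph{active} if $n_x=|s_x|^2$ equals $1$, and a \emph{cluster} is a
connected component of the active sites. The Hamiltonian is
\begin{equation}
\mathcal H_J[s]=-\sum_{b}g_b+D\sum_x n_x,\qquad
g_b=s_x\cdot J_{xy}s_y ,
\end{equation}
where $b=(xy)$ runs over nearest-neighbor bonds. The $r\times r$ matrices
$J_{xy}=J_{yx}^{\mathsf T}$ are independent and have independent standard
Gaussian entries. We call their joint law $P_0$. For $r=1$ this is the
model of Ref.~\cite{LPC} with Gaussian bonds.

Let $Z$ be the partition function at temperature $T$, and put
$G_D(J)=T\log Z$. An \emph{equilibrium sample} is a pair $(J,s)$ with $J$
drawn from $P_0$ and $s$ from the Gibbs measure. The symbol $\E$ averages
over all randomness. We write $H$ for Shannon entropy, $I$ for mutual
information and $\KL$ for relative entropy. The pressure
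$p_L(T,D)=\E G_D/N$ is convex in $(T,D)$, and
\begin{equation}
\rho_L=\E n_x=-\partial_Dp_L,\qquad
\sigma_L=\frac{H(s|J)}{N}=\partial_Tp_L,\qquad
p_L=3\bar g_L-D\rho_L+T\sigma_L ,
\label{eq:thermo}
\end{equation}
with $\bar g_L=\E g_b$. For two replicas with the same couplings, the
local, site and link overlaps are
\begin{equation}
q_x=s^{(1)}_x\cdot s^{(2)}_x,\qquad
q_s=\frac1N\sum_xq_x,\qquad
q_l=\frac1{3N}\sum_{(xy)}q_xq_y .
\end{equation}
The law of an equilibrium sample is invariant under the lattice
symmetries. It is also invariant under the \emph{gauge transformations}
$s_x\to O_xs_x$, $J_{xy}\to O_xJ_{xy}O_y^{\mathsf T}$, where the $O_x$ are
signed permutation matrices.

We set
\begin{equation}
a=\sqrt{\tfrac23\log r},\qquad T_0=\frac1{100a}.
\end{equation}
Throughout, $c$ and $C$ are positive absolute constants that may change
from line to line, and $r$ exceeds a large absolute constant. Unless
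stated otherwise $0<T\le T_0$, so that $T\log(2r+1)\le0.02a$. The symbol
$o(1)$ refers to $L\to\infty$ at fixed $r$ and $T$, uniformly in $D$.

\section{Characterization of a first order transition}
\label{sec:char}

Let $z_*$ be the maximum of $r$ independent standard Gaussians
$z_1,\dots,z_r$, and let $\lambda=\sqrt{2\log r}=\sqrt3\,a$. We use the
standard estimates, valid for large $r$,
\begin{equation}
\Prob(z_*>\lambda+t)\le\tfrac1{10}e^{-\lambda t}\quad(t\ge0),\qquad
\E(\lambda-z_*)_+\le1 .
\label{eq:max}
\end{equation}

\begin{lemma}\label{lem:apriori}
The pressure $p_L$ converges uniformly to a limit $p$. For $T\le1/a$ and
large $L$ we have $|p_L-(3a-D)_+|\le2$ for all $D$.
\end{lemma}

\begin{proof}
Removing a bond changes $G_D$ by at most the largest modulus of an entry
of its matrix, whose mean is at most $Ca$. One lattice of side $2L$ and
eight lattices of side $L$ both reduce to eight free boxes when $O(L^2)$
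bonds are removed. Hence $|p_{2L}-p_L|\le Ca/L$, which gives the
convergence.

The pressure increases with $T$, and a configuration has at most three
times as many active bonds as active sites. Jensen's inequality at $T=1/a$
therefore gives $p_L\le a^{-1}\log(1+2e^{a(3a-D)})$.

The empty configuration gives $p_L\ge0$. Alternatively, fill the lattice
in lexicographic order, ignoring the bonds that wrap around it. At each
site choose the $e_i$ that maximizes the sum of $g_b$ over the bonds to
earlier sites. All but $O(L^2)$ sites have three such bonds and contribute
$\sqrt3\,\E z_*$ on average. By (\ref{eq:max}),
$p_L\ge3a-\sqrt3-D-o(1)$.
\end{proof}

For $0\le\rho\le1$ define
\begin{equation}
u_L(\rho)=\inf_D\,[\,p_L(T,D)+D\rho\,].
\end{equation}
These continuous concave functions converge uniformly to a limit $u$. The
density $\rho_L$ maximizes $u_L(\rho)-D\rho$, so each of its limit points
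maximizes $u(\rho)-D\rho$. A first order transition at $D_c$ thus
corresponds to an interval on which $u$ is affine with slope $D_c$. Our
task is to find such an interval.

Lemma~\ref{lem:apriori} and convexity in $T$ give
$\sigma_L\le4/(a^{-1}-T)\le5a$. Combining this with
Lemma~\ref{lem:apriori} and with $3\bar g_L=u_L(\rho_L)-T\sigma_L$, we
obtain
\begin{equation}
|u_L(\rho)-3a\rho|\le2,\qquad |\bar g_L-a\rho_L|\le1 .
\label{eq:apriori}
\end{equation}

\section{Exchange of domains between samples}
\label{sec:exchange}

Suppose that an equilibrium sample contains both dense and dilute domains.
We keep its dense domains and replace the rest by the corresponding part
of a dense equilibrium sample, copying the couplings as well as the spins.
This gains about $a/2$ per interface bond. The new couplings do not have
the law $P_0$, but we show that correcting their law costs only about
$3a/8$ per bond. The difference acts as a surface tension.

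For $S\subset\Lambda$, let $B(S)$ be the set of bonds with both ends in
$S$, and $\partial S$ the set with exactly one end in $S$. Then
$|B(S)|=3|S|-|\partial S|/2$. We write $R=\Lambda\setminus S$, and $Y$ for
the set of endpoints in $S$ of the bonds of $\partial S$. For a set $F$ of
bonds, $\Gamma(F)$ is the function of $J_F$ obtained by averaging $G=G_D$
over the other couplings with the law $P_0$.

\subsection{Standard inequalities}

We use four known facts; see, e.g., Ref.~\cite{BLM}.

(a) For any joint law of couplings $J^*$ and spins $s^*$,
\begin{equation}
\E G_D(J^*)\ge-\E\mathcal H_{J^*}[s^*]+TH(s^*|J^*).
\label{eq:var}
\end{equation}

(b) For any two laws, $\E_Qf\le\log\E_Pe^f+\KL(Q\|P)$. In particular,
suppose that finitely many functions $f_\omega(J)$ satisfy
$\E e^{f_\omega}\le1$. Then, for a random index $\omega$ that may depend
on $J$,
\begin{equation}
\E f_\omega(J)\le I(\omega;J)\le H(\omega).
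\label{eq:select}
\end{equation}

(c) A $K$-Lipschitz function $f$ of a standard Gaussian vector satisfies
$\log\E e^{\theta(f-\E f)}\le\theta^2K^2/2$. By Gaussian isoperimetry it
has the law of $\psi(z)$, where $z$ is a standard Gaussian variable and
$\psi$ is nondecreasing and $K$-Lipschitz.

(d) (Shearer's inequality.) Let $f$ be a submodular function on the
subsets of a finite set $V$, with $f(\emptyset)=0$. If $f$ is invariant
under a group that acts transitively on $V$, then $f(A)\ge|A|f(V)/|V|$.
Indeed, after ordering $V$ we have
$f(A)\ge\sum_{x\in A}[f(V_{\le x})-f(V_{<x})]$, and we average over the
group. For example, $H(s_A|J)\ge|A|\sigma_L$.

\subsection{Changing the law of the couplings}

The \emph{star} of a site is the set of its six bonds. Stars of even sites
are disjoint. For a set $F$ of bonds, let $\overline F$ be the union of
the stars of their even endpoints. The next lemma rests on the
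superconcentration of a maximum of independent Gaussians
\cite{Chatterjee}.

\begin{lemma}\label{lem:star}
For any set $F$ of bonds and any law $Q$ of the couplings,
\[
\E_QG\le\E_Q\Gamma(\overline F^{\,c})+\frac3{2a}\KL(Q\|P_0)
+(0.02a+3)|F| .
\]
\end{lemma}

\begin{proof}
Fix the couplings outside the star of $x$, and let $\E_x$ be the Gaussian
average over the star. Write $Z=Z_0+\sum_{i=1}^rZ_i$, where $Z_0$ collects
the configurations with $s_x=0$ and $Z_i$ those with $s_x=\pm e_i$. Then
$Z_0$ is constant, and $Z_i$ depends only on the $i$th rows of the six
matrices $J_{xy}$. Thus $Z_1,\dots,Z_r$ are independent and identically
distributed, and $T\log Z_i$ is $\sqrt6$-Lipschitz. By (c) we may write
\begin{equation}
Z_i=e^{\psi(z_i)/T},\qquad
\psi\ \text{nondecreasing and $\sqrt6$-Lipschitz}.
\label{eq:psi}
\end{equation}
The quantity $G-\max\{T\log Z_0,\psi(z_*)\}$ lies in $[0,T\log(r+1)]$.
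Hence, by (\ref{eq:max}),
\[
G-\E_xG\le T\log(r+1)+\sqrt6+\sqrt6\,(z_*-\lambda)_+ .
\]
Take $\theta=2a/3$, so that $\theta\sqrt6/\lambda=2\sqrt2/3<1$. The tail
bound in (\ref{eq:max}) gives
\[
\log\E_xe^{\theta(G-\E_xG)}
\le\theta(0.02a+\sqrt6)-\log(1-2\sqrt2/3)\le\theta(0.02a+3).
\]
Now reveal the at most $|F|$ stars of $\overline F$ one at a time. Each
martingale increment of $G$ is an average of $G-\E_xG$ over the later
stars, so by Jensen's inequality it obeys the same bound. Therefore
$\log\E\exp\{\theta[G-\Gamma(\overline F^{\,c})]\}\le\theta(0.02a+3)|F|$,
and (b) completes the proof.
\end{proof}

\subsection{Information carried by a boundary}

In an equilibrium sample put $v_x=s_x$ at the active sites. At the vacant
sites draw $v_x$ independently and uniformly from $\{\pm e_i\}$. By gauge
invariance, $v$ is uniformly distributed on its $(2r)^N$ values.

\begin{lemma}\label{lem:info}
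For a fixed set $S$ let $F=B(R)\cup\partial S$. Condition on any value of
$v_Y$. Then $J_{B(R)}$ remains standard Gaussian, and the law of $J_F$ has
relative entropy at most $(a^2/4+1)|\partial S|$ with respect to the
standard Gaussian law.
\end{lemma}

\begin{proof}
Gauge transformations on $Y$ act transitively on the values of $v_Y$ and
leave $J_{B(R)}$ unchanged. This proves the first claim. It also shows
that the relative entropy does not depend on the value of $v_Y$, so it
equals $I(J_F;v_Y)\le I(J_F;v_S)$.

Define $\iota$ by $I(J;v)=3N\iota$, so that $\iota\le\frac13\log2r$. The
function $F\mapsto-I(J_F;v)$ is submodular. Indeed, since the matrices are
independent, it differs by an additive function from the differential
entropy of $J_F$ given $v$. Applying (d) to the set of bonds gives
\begin{equation}
I(J_F;v)\le\iota|F|=\iota\,(3|R|+|\partial S|/2).
\label{eq:info1}
\end{equation}
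Applying (d) to $A\mapsto H(v_A|J)$ gives
\[
H(v_R|v_S,J)\le\frac{|R|}{N}H(v|J)=|R|(\log2r-3\iota).
\]
Given $v_S$, $n_Y$ and $J$, the law of $v_R$ depends on $J$ only through
$J_F$. Hence $H(v_R|v_S,J_F)\le H(n_Y)+H(v_R|v_S,J)$. Since
$H(v_R|v_S)=|R|\log2r$, it follows that
\begin{equation}
I(J_F;v_R|v_S)\ge3\iota|R|-|\partial S|\log2 .
\label{eq:info2}
\end{equation}
When (\ref{eq:info2}) is subtracted from (\ref{eq:info1}), the volume
terms cancel exactly:
\[
I(J_F;v_S)\le(\iota/2+\log2)|\partial S|\le(a^2/4+1)|\partial S| .
\qedhere
\]
\end{proof}

\subsection{Domains that depend on the disorder}

A domain chosen by the system can sit where the couplings are favorable.
We bound this gain with the coarse graining of Chalker and of Fisher,
Fr\"ohlich and Spencer \cite{FFS}, in the entropic form of chaining of
Ref.~\cite{AAV}. As Ding and Zhuang do \cite{DZ}, we apply it to the free
energy of the whole system. Conditional averages take the place of their
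symmetry operation.

Let $S$ be a random set, possibly correlated with $J$, and let
$\epsilon=\E|\partial S|/N$. For $0\le j\le\ell$, let $S_j$ be the union
of the dyadic cubes of side $2^j$ that have more than half of their sites
in $S$. Thus $S_0=S$. If $V$ is one such cube or two adjacent ones, the
isoperimetric inequality in a box shows that $V$ contains at least
$c\,2^{-j}\min(|V\cap S|,|V\setminus S|)$ bonds of $\partial S$.
Consequently
\begin{equation}
|S\triangle S_j|\le C2^j|\partial S|,\qquad
\#\{\text{cube faces on the boundary of }S_j\}\le C4^{-j}|\partial S| .
\label{eq:geom}
\end{equation}
We put
\[
h_j=\frac{H(S_j)}N,\qquad
\mathcal R=\sum_{j=0}^\ell\sqrt{2^j\epsilon\,h_j}\;.
\]

\begin{lemma}\label{lem:chain}
If $F=B(R)$ or $F=B(S)\setminus\overline{\partial S}$, then
$\E\Gamma(F)/N\le p_L+C\mathcal R+o(1)$.
\end{lemma}

\begin{proof}
The gradient of $G$ with respect to one matrix has Euclidean norm at most
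$1$. For fixed $F$ and $F'$, apply (c) to $\Gamma(F)-\Gamma(F\cap F')$ and
to $\Gamma(F')-\Gamma(F\cap F')$, conditionally on $J_{F\cap F'}$. The
Cauchy-Schwarz inequality then gives
$\log\E e^{\theta[\Gamma(F)-\Gamma(F')]}\le\theta^2|F\triangle F'|$. For
random $F$ and $F'$, we use (\ref{eq:select}) and optimize over $\theta$:
\[
\E[\Gamma(F)-\Gamma(F')]\le2\sqrt{H(F,F')\,\E|F\triangle F'|}\;.
\]
Sum this along $F,B(S_0),B(S_1),\dots,B(S_\ell),\emptyset$, replacing each
$S_j$ by its complement if $F=B(R)$. By (\ref{eq:geom}), all steps but the
last contribute at most $CN\mathcal R$ in total. The last contributes
$O(\sqrt N)$, because $S_\ell$ takes only two values. Finally,
$\Gamma(\emptyset)=Np_L$.
\end{proof}

Call two bonds adjacent if they lie on a common plaquette. The
\emph{contours} of $S$ are the connected components of $\partial S$.

\begin{lemma}\label{lem:code}
Suppose that every contour of $S$ has at least $M$ bonds. Suppose also
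that $Y$ is contained in a random set $U$ with at most $L$ connected
components and $\E|U|=wN$. Put $X=1+M^{-1/4}\log(2+Mw/\epsilon)$. Then
\[
h_0\le C\epsilon X+o(1),\qquad \mathcal R\le C\epsilon\sqrt X+o(1).
\]
\end{lemma}

\begin{proof}
We first give a coding bound. Let $P\subset W$ be random sets of sites with
$\E|P|\le kN$ and $\E|W|\le k'N$. Regard two sites of $W$ as joined if
they lie on a common plaquette, and let $W_0$ consist of one site from each
component of $W$. Starting from each site of $W_0$, walk around a spanning
tree of its component. Record the displacements between successive new
sites of $P$, followed by an end mark. There are $|P|$ displacements, of
total length at most $4|W|$. A displacement $z$ has a prefix code of length
$C\log(2+|z|)$, so by concavity
\begin{equation}
H(P|W_0)\le C\,\E|W_0|+CkN\log(2+k'/k).
\label{eq:code}
\end{equation}

For each boundary face of $S_j$, choose a site of $Y$ in one of the two
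adjacent cubes. Call the resulting set $P_j$. By (\ref{eq:geom}),
$\E|P_j|\le C4^{-j}\epsilon N$. The set $S_j$ is determined by $P_j$, six
bits for each of its sites, and one further bit.

We bound $H(P_j)$ in two ways. The first is (\ref{eq:code}) with $W=U$,
for which $H(W_0)\le CL\log L$. The second is (\ref{eq:code}) with $W=Y$,
which has at most $|\partial S|/M$ components. In that case the starting
sites are themselves encoded by (\ref{eq:code}) with $W=U$. The smaller of
the two bounds gives
\[
h_j\le C(j+1)\epsilon\left[4^{-j}+\min(4^{-j},M^{-1})
\log(2+Mw/\epsilon)\right]+CL^{-2}\log L .
\]
Since $\min(4^{-j},M^{-1})\le2^{-3j/2}M^{-1/4}$, we get
$h_j\le C(j+1)2^{-3j/2}\epsilon X+CL^{-2}\log L$. Both claims follow.
\end{proof}

The convergence of the sum $\mathcal R$ is the step that requires
dimension greater than two.

\subsection{The exchange inequality}

\begin{proposition}\label{prop:exchange}
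Let $(J,s)$ be an equilibrium sample of density $\rho_L$. Let $S$ be a
function of $s$ that satisfies the hypotheses of Lemma~\ref{lem:code}.
Suppose that every bond of $\partial S$ joins an active site of $S$ to a
vacant site of $R$. Define $\phi$ and $\rho_\pm$ by
\[
\E|S|=N\phi,\qquad \E\sum_{x\in S}n_x=N\phi\rho_+,\qquad
\E\sum_{x\in R}n_x=N(1-\phi)\rho_- .
\]
If $0<\phi<1$, $\rho_+\ge0.99$ and $\rho_-\le0.01$, then
\begin{equation}
u_L(\rho_L)\le\phi\,u_L(\rho_+)+(1-\phi)\,u_L(\rho_-)
-\epsilon\left[\frac a{30}
-\frac{C}{aM^{1/4}}\log\Big(2+\frac{Mw}\epsilon\Big)\right]+o(1).
\label{eq:exchange}
\end{equation}
The term proportional to $\epsilon$ is read as zero if $\epsilon=0$.
\end{proposition}

\begin{proof}
Define
\[
N\Phi_+=\E\sum_{b\in B(S)}g_b+TH(s_S|J,S),\qquad
N\Phi_-=\E\sum_{b\in B(R)}g_b+TH(s_R|J,S).
\]
Since $g_b=0$ on $\partial S$, subadditivity of entropy gives
\begin{equation}
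u_L(\rho_L)=3\bar g_L+T\sigma_L\le\Phi_++\Phi_-+Th_0 .
\label{eq:split}
\end{equation}

\emph{The dense part.} Take any field $D'$ at which the density is at
least $0.99$. Given $(J,s)$, draw an equilibrium sample $(J',s',v')$ at
$D'$, conditioned on $v'_Y=s_Y$. Let $J^*$ equal $J$ on $B(S)$ and $J'$ on
all other bonds. Let $s^*$ equal $s$ on $S$ and $s'$ on $R$.

We first bound $\E G_{D'}(J^*)$ from below. The conditioning does not
change the mean of any gauge invariant function of the primed sample.
Hence each bond of $B(R)$ contributes $\bar g_L(D')$ to
$-\E\mathcal H_{J^*}[s^*]$. The same holds for a bond $(xy)\in\partial S$
with $y\in S$. Its term is $s'_x\cdot J'_{xy}v'_y$, which differs from
$s'_x\cdot J'_{xy}s'_y$ only if $s'_y=0$, and in that case $v'_y$ averages
to zero.

Given $(S,s_Y)$, the two samples are independent. Therefore
\begin{align*}
H(s^*|J^*)&\ge H(s_S|J,S,s_Y)+H(s'_R|J',S,s_Y)\\
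&\ge H(s_S|J,S)+N(1-\phi)\sigma_L(D')-2N\epsilon\log2r .
\end{align*}
The second line uses gauge invariance, fact (d), and the bound
$|\partial S|\log2r$ on the entropy of the boundary spins. Now
$|B(R)|+|\partial S|=3|R|+|\partial S|/2$, so (\ref{eq:var}) and
(\ref{eq:thermo}) give
\begin{equation}
\frac{\E G_{D'}(J^*)}N\ge\Phi_+-D'\phi\rho_++(1-\phi)p_L(D')
+\epsilon\left[\tfrac12\bar g_L(D')-0.04a\right].
\label{eq:lower}
\end{equation}

For the upper bound, let $Q_A$ be the law of $J^*$ given $S=A$, and $P_A$
the law of $J$ given $S=A$. Under $Q_A$, the conditional law of the
couplings outside $B(A)$, given those in $B(A)$, is a mixture of the laws
in Lemma~\ref{lem:info}. By the chain rule and convexity,
\[
\KL(Q_A\|P_0)\le\KL(P_A\|P_0)+(a^2/4+1)|\partial A| .
\]
The average of $\KL(P_A\|P_0)$ over $A$ is $I(J;S)\le Nh_0$.

Apply Lemma~\ref{lem:star} to $Q_A$ with $F=\partial A$. Under $Q_A$ the
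couplings in $B(\Lambda\setminus A)$ are standard Gaussian and independent
of those in $B(A)$. The first term of that lemma therefore averages to
$\E\Gamma(B(S)\setminus\overline{\partial S})$, evaluated on $J$.
Lemma~\ref{lem:chain} now gives
\begin{equation}
\frac{\E G_{D'}(J^*)}N\le p_L(D')+C\mathcal R+\frac{3h_0}{2a}
+\epsilon\left[\tfrac38a+0.02a+4\right]+o(1).
\label{eq:upper}
\end{equation}
By (\ref{eq:apriori}), $\bar g_L(D')\ge0.99a-1$. Comparing
(\ref{eq:lower}) with (\ref{eq:upper}), we find
\begin{equation}
\Phi_+\le\phi\,[p_L(D')+D'\rho_+]-\epsilon\,(0.06a-5)
+C\mathcal R+\frac{3h_0}{2a}+o(1).
\label{eq:plus}
\end{equation}

\emph{The dilute part.} Take any field $D''$ at which the density is at
most $0.01$, and an independent equilibrium sample $(J'',s'')$ at $D''$.
Now let $J^*$ equal $J$ on $B(R)$ and $J''$ elsewhere, and let $s^*$ equal
$s$ on $R$ and $s''$ on $S$. Each bond of $\partial S$ still has a vacant
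end, so (\ref{eq:var}) and (d) give
\[
\frac{\E G_{D''}(J^*)}N\ge\Phi_--D''(1-\phi)\rho_-+\phi\,p_L(D'')
-\tfrac12\epsilon\,\bar g_L(D'').
\]
The left side equals $\E\Gamma(B(R))/N$. By Lemma~\ref{lem:chain} and
(\ref{eq:apriori}),
\begin{equation}
\Phi_-\le(1-\phi)\,[p_L(D'')+D''\rho_-]+\epsilon\,(0.005a+1)
+C\mathcal R+o(1).
\label{eq:minus}
\end{equation}

Since $\rho_+\ge0.99$ and $\rho_-\le0.01$, the infima of the two square
brackets over the allowed $D'$ and $D''$ are $u_L(\rho_+)$ and
$u_L(\rho_-)$. Insert (\ref{eq:plus}) and (\ref{eq:minus}) into
(\ref{eq:split}) and apply Lemma~\ref{lem:code}. The elementary bound
$C\sqrt X\le a/100+25C^2X/a$ then yields (\ref{eq:exchange}).
\end{proof}

\section{Results}
\label{sec:results}

In the following statement, a bound on a finite-size quantity refers to
all its limit points as $L=2^\ell\to\infty$.

\begin{theorem}
There are absolute constants $r_0,c,C>0$ with the following property. For
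every $r\ge r_0$ and $0<T\le T_0$ there is a field $D_c(T)$, with
$|D_c(T)-3a|\le5$, such that:
\begin{enumerate}
\item[(i)] The density jumps at $D_c$. Namely, $\rho_L\ge1-r^{-c}$ for
$D<D_c$, and $\rho_L\le r^{-6.7}$ for $D>D_c$.
\item[(ii)] For $D>D_c$ the system is paramagnetic: $\E q_s^2\to0$.
Moreover $\E|q_l|\le r^{-6.7}$.
\item[(iii)] For $r^{-1/2}\le T\le T_0$ the dense phase has the larger
entropy: $\sigma_L\ge2r^{-6.6}$ for $D<D_c$, and $\sigma_L\le r^{-6.6}$
for $D>D_c$. For $T_1<T_2$ in this interval,
\[
D_c(T_2)-D_c(T_1)\ge r^{-6.6}\,(T_2-T_1).
\]
\item[(iv)] For $D<D_c$ the system is locally frozen:
$|\E q_l-(1-aT)|\le C/a$, and $\Prob(q_x\ne q_y)\le Ca^{-1/2}$ for every
bond $(xy)$.
\end{enumerate}
\end{theorem}

We prove (i)--(iii) in this section and (iv) in the next.

\subsection{First order phase transition}

We apply Proposition~\ref{prop:exchange} in two situations.
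\begin{enumerate}
\item[(I)] The field $D=D_L$ is chosen so that $\rho_L=\rho=1/2$. The set
$A$ consists of all active sites, $U=\Lambda$, and $w=1$.
\item[(II)] The field is fixed, and $A=U$ is the union of the clusters
with at least $L^2$ sites. Along some sequence of sizes,
$\rho_L\to\rho\le r^{-6}$ and $\E|A|/N\to w>0$.
\end{enumerate}
In both, $U$ has at most $L$ components, and every bond of $\partial A$
joins an active site of $A$ to a vacant site.

\begin{lemma}\label{lem:affine}
In either situation $u$ is affine on an interval $[\rho_-,\rho_+]$ with
$\rho_-<\rho<\rho_+$, $\rho_-\le r^{-c}$ and $\rho_+\ge1-r^{-c}$.
\end{lemma}

\begin{proof}
The diameter of a contour means the sup-norm diameter of its set of
endpoints. It is at most the number of bonds of the contour. Fix $M$ and
take $L\gg M$. A contour $\gamma$ of $A$ meets every plaquette in an even
number of bonds. If its diameter is less than $M$, it is therefore the
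boundary of a set $V_\gamma$ lying in its bounding box, and
$|V_\gamma|\le M|\gamma|$.

Let $S^{(M)}$ be the symmetric difference of $A$ with all these sets
$V_\gamma$. Its contours are the contours of $A$ of diameter at least $M$.
The endpoints of such a contour all lie on the same side of any other
contour, so none of them belongs to one of the sets $V_\gamma$. Hence
every bond of $\partial S^{(M)}$ joins a site of $A\cap S^{(M)}$ to a
vacant site outside $S^{(M)}$. Only the conditions on $\phi$ and
$\rho_\pm$ in Proposition~\ref{prop:exchange} remain to be checked.

Let $M$ run through $1,2,4,\dots$. Pass to a subsequence of sizes along
which $\epsilon$, $\phi$ and $\rho_\pm$ converge for every $S^{(M)}$, and
write $\epsilon_M$ for the limit of $\epsilon$. We claim that, for an
absolute constant $c_1>0$,
\begin{equation}
\epsilon_M\le w\,r^{-c_1M^{1/4}}.
\label{eq:tail}
\end{equation}
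Suppose this holds for all powers of two $m<M$. We have $S^{(1)}=A$ and
$|S^{(2m)}\triangle S^{(m)}|\le2m|\partial S^{(m)}|$. Thus, in the limit,
\[
\frac{\E|S^{(M)}\triangle A|}N\le\sum_{m<M}2m\,\epsilon_m\le w\delta,
\qquad\delta=r^{-c_1/2}.
\]
In both situations it follows that
\begin{equation}
w/3\le\phi\le2/3,\qquad \rho_+\ge1-3\delta,\qquad
\rho_-\le3(\delta+r^{-6}).
\label{eq:pure}
\end{equation}
So Proposition~\ref{prop:exchange} applies for large $L$. Since
$\rho=\phi\rho_++(1-\phi)\rho_-$ and $u$ is concave, (\ref{eq:exchange})
forces either $\epsilon_M=0$ or
$\log(2+Mw/\epsilon_M)\ge ca^2M^{1/4}$. This gives (\ref{eq:tail}) for a
suitable $c_1$ and closes the induction.

Now let $M\to\infty$ along a subsequence on which $\phi$ and $\rho_\pm$
converge. By (\ref{eq:tail}), the term proportional to $\epsilon$ in
(\ref{eq:exchange}) tends to zero. We are left with
$u(\rho)\le\phi u(\rho_+)+(1-\phi)u(\rho_-)$, where (\ref{eq:pure}) still
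holds. A concave function with this property is affine on
$[\rho_-,\rho_+]$.
\end{proof}

Let $D_c$ be the slope of $u$ on the interval obtained in situation (I).
Then $|D_c-3a|\le5$ by (\ref{eq:apriori}), and $D_L=u_L'(1/2)\to D_c$. By
Sec.~\ref{sec:char}, the limiting density is at least $\rho_+$ for $D<D_c$
and at most $\rho_-$ for $D>D_c$. To finish the proof of (i), we show that
$\rho_-\le r^{-6.7}$ in situation (I).

An active site outside $S^{(M)}$ lies in some $V_\gamma$. By
(\ref{eq:tail}) there is an absolute constant $M_0$ such that the contours
of diameter at least $M_0$ account for a density at most $r^{-7}$ of these
sites. The remaining ones belong to clusters of at most $M_0^3$ sites.

Let $K$ be a connected set of $\nu^3\le M_0^3$ sites, with $\nu\ge1$ real.
By the isoperimetric inequality, $|B(K)|\le3(\nu^3-\nu^2)$. Emptying $K$
shows that the Gibbs probability that $K$ is a cluster is at most
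\[
\min\Big\{1,\sum_{s_K}e^{f(s_K)/T}\Big\}\le\sum_{s_K}e^{taf(s_K)},
\qquad f(s_K)=\sum_{b\in B(K)}g_b-D|K| .
\]
Here $s_K$ runs over the $(2r)^{|K|}$ active configurations and
$0<t\le5$, so that $taT\le1$. For $D\ge3a-6$ the mean of the right side is
at most $e^{Ca}r^{\kappa}$, where
\[
\kappa=\nu^3(t-1)^2-t^2\nu^2 .
\]
If $|K|=1$, the choice $t=4$ gives $\kappa=-7$. Otherwise
$t=\nu/(\nu-1)<5$ gives $\kappa=-\nu^3/(\nu-1)\le-27/4$. A given site
belongs to a bounded number of sets $K$, and $1-\phi\ge1/3$. Hence
$\rho_-\le3r^{-7}+Ce^{Ca}r^{-27/4}\le r^{-6.7}$, which proves (i).

\subsection{The paramagnetic phase}

Fix $D>D_c$, and suppose that the density of sites in clusters of size at
least $L^2$ does not tend to zero. By (i) we are then in situation (II).
By Lemma~\ref{lem:affine}, $u$ is affine on an interval whose interior
contains both $\rho$ and $1/2$, so its slope there is $D_c$. But $\rho$
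maximizes $u(\rho)-D\rho$, which forces $D=D_c$. This is a contradiction.

Reversing all the spins of one cluster preserves the energy. The Euclidean
norm of the thermal average $\langle s_xs_y^{\mathsf T}\rangle$ is thus at
most the Gibbs probability that $x$ and $y$ lie in the same cluster.
Consequently
\[
\E q_s^2=\frac1{N^2}\sum_{x,y}
\E\,\|\langle s_xs_y^{\mathsf T}\rangle\|^2\le\frac{L^2}N+
\Prob(\text{the cluster of $x$ has at least $L^2$ sites})\to0 .
\]
Since also $\E|q_l|\le\rho_L$, this proves (ii).

\subsection{Phase diagram and inverse freezing}

For $D>D_c$, part (i) gives, in the limit,
\[
\sigma_L\le H(s_x)\le\rho_L\log(2er/\rho_L)\le r^{-6.6}.
\]
The dense phase does not inherit an entropy $\log r$ from the $r$ axes,
since $\sigma_L\le5a\ll\log r$. We obtain a lower bound from the sites at
which two axes are nearly degenerate.

\begin{lemma}\label{lem:entropy}
If $\rho_L\ge0.9$, then $\sigma_L\ge cTa^{-1}r^{-6}$.
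\end{lemma}

\begin{proof}
By the chain rule and translation invariance,
$\sigma_L\ge H(s_x|s_{\Lambda\setminus x},J)$. Let $\xi$ be the
configuration of the six neighbors of $x$. In the notation of
Lemma~\ref{lem:star}, let $Z_i(\xi)$ and $Z(\xi)$ be the parts of $Z_i$
and $Z$ in which the neighbors equal $\xi$. Below, $i$ and $j$ run from
$1$ to $r$. From $-\log t\ge1-t$ and $Z(\xi)\le Z$ we get
\[
\sigma_L\ge\E\sum_\xi\frac{Z(\xi)}Z\sum_{i\ne j}
\frac{Z_i(\xi)Z_j(\xi)}{Z(\xi)^2}
\ge\E\sum_{i\ne j}\sum_\xi\frac{Z_i(\xi)Z_j(\xi)}{Z^2}.
\]
Different axes are independent under $\E_x$, so for $i\ne j$
\[
\E_x\frac{Z_i(\xi)Z_j(\xi')}{Z^2}=\int_0^\infty te^{-tZ_0}
\big(\E_xe^{-tZ_1}\big)^{r-2}f_\xi(t)f_{\xi'}(t)\,dt,\qquad
f_\xi(t)=\E_x\big[Z_1(\xi)e^{-tZ_1}\big].
\]
The Cauchy-Schwarz inequality over the $(2r+1)^6$ values of $\xi$ then
gives
\begin{equation}
\sigma_L\ge(2r+1)^{-6}\;\E\sum_{i\ne j}\frac{Z_iZ_j}{Z^2}.
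\label{eq:pairs}
\end{equation}

We now use the representation (\ref{eq:psi}), with the $z_i$ independent
of $\psi$ and $Z_0$. For $i<j$ define the events
\begin{align*}
\Omega_{ij}&=\Big\{z_k\le\lambda\text{ for }k\ne i,j;\quad
Z_0\le2e^{\psi(\lambda)/T}+\sum_{k\ne0,i,j}Z_k\Big\},\\
\Omega'_{ij}&=\big\{z_i,z_j\in(\lambda,\lambda+1/\lambda];\quad
|z_i-z_j|\le T\big\}.
\end{align*}
These two events are independent. The first contains
$\{z_*\le\lambda,\ Z_0\le Z/2\}$, which has probability at least $1/2$ by
(\ref{eq:max}) and $\E(Z_0/Z)\le0.1$. The second has probability at least
$cT/(ar^2)$, because the Gaussian density exceeds $c/r$ on that interval.

The intersections $\Omega_{ij}\cap\Omega'_{ij}$ are disjoint, so their
union has probability at least $cT/a$. On this union $Z_0\le Z/2$, and the
two largest of $Z_1,\dots,Z_r$ differ by a factor at most $e^{\sqrt6}$.
The sum in (\ref{eq:pairs}) is therefore at least $c$ there.
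\end{proof}

For $T\ge r^{-1/2}$ and $D<D_c$, Lemma~\ref{lem:entropy} gives
$\sigma_L\ge2r^{-6.6}$. It remains to justify the Clausius-Clapeyron
relation.

Limit points of $(\sigma_L,-\rho_L)$ are subgradients of the convex
function $p$. Letting $D$ tend to $D_c$ from the two sides, we obtain two
subgradients $(\sigma,-\rho)$ at $(T,D_c(T))$. Their differences, dense
minus dilute, satisfy $\Delta\sigma\ge r^{-6.6}$ and $0<\Delta\rho\le1$.
For each of them, the function
\[
T'\mapsto p(T',D_c(T'))-\sigma T'+\rho D_c(T')
\]
is minimal at $T'=T$. Since $0\le\sigma_L\le5a$, both
$D_c=2[u(3/4)-u(1/4)]$ and $p(T,D_c(T))$ are Lipschitz in $T$. At almost
every $T$ we may therefore differentiate the two functions and subtract:
\begin{equation}
\frac{dD_c}{dT}=\frac{\Delta\sigma}{\Delta\rho}\ge r^{-6.6}.
\end{equation}
Integration proves (iii).

Now fix $D$ strictly between $D_c(r^{-1/2})$ and $D_c(T_0)$. There is a
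unique $T_c\in(r^{-1/2},T_0)$ with $D_c(T_c)=D$. The system is a dilute
paramagnet for $r^{-1/2}\le T<T_c$, and it is dense for $T_c<T\le T_0$. On
heating through $T_c$ it absorbs a latent heat of at least $T_c\,r^{-6.6}$
per site.

\section{Nature of the dense phase}
\label{sec:nature}

Let $D<D_c$ and let $L$ be large. By (i) and (\ref{eq:apriori}),
$|\bar g_L-a|\le2$. Gaussian integration by parts gives
$T\bar g_L=\E n_xn_y-\E q_xq_y$, so
\begin{equation}
\E q_l=1-aT+O(1/a).
\label{eq:link}
\end{equation}
The mean link overlap thus jumps at the transition from almost $0$ to more
than $0.98$.

We next show that the bond energies concentrate. Put $\theta=1-1/a$. For a
fixed configuration the $g_b$ are independent and
$\E e^{\theta g_b^2/2}\le\sqrt a$. Applying (\ref{eq:select}) with
$\omega=s$ gives $\theta\,\E g_b^2\le\log a+\frac23\log(2r+1)$, and so
$\E g_b^2\le a^2+2a$. Hence
\begin{equation}
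\E(g_b-a)^2\le6a .
\label{eq:conc}
\end{equation}

For two replicas let $\chi_x$ be the indicator of
$s^{(2)}_x\notin\{s^{(1)}_x,-s^{(1)}_x\}$, and let
$\chi_b=\max(\chi_x,\chi_y)$. If $\chi_b=1$, the replicas do not use the
same entry of the matrix on $b$. For a fixed pair of configurations,
\[
\mathcal E=\sum_b\big(g_b^{(1)}+\chi_b\,g_b^{(2)}\big)
\]
is therefore a centered Gaussian of variance at most $\sum_b(1+\chi_b)$.
By (\ref{eq:select}),
\[
a\,\E\mathcal E-\tfrac32a^2N(1+\E\chi_b)\le H(s^{(1)},s^{(2)})
\le\tfrac32a^2N(1+\E\chi_x)+CN .
\]
By (\ref{eq:conc}), $\E\mathcal E\ge3N[a(1+\E\chi_b)-2\sqrt{6a}]$.
Together these give
\[
\Prob(\chi_x\ne\chi_y)=2(\E\chi_b-\E\chi_x)\le Ca^{-1/2}.
\]

If $q_x\ne q_y$, then one of the four spins vanishes, or
$\chi_x\ne\chi_y$, or $q_xq_y=-1$. In the last case
$g_b^{(1)}=-g_b^{(2)}$, which by (\ref{eq:conc}) has probability at most
$12/a$. Thus $\Prob(q_x\ne q_y)\le Ca^{-1/2}$. This proves (iv) and
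completes the proof of the theorem. \qed

Part (iv) also determines the overlap $q_W=|W|^{-1}\sum_{x\in W}q_x$ on a
fixed cube $W$. All the $q_x$ in $W$ agree, except with probability at most
$C|W|a^{-1/2}$. By (\ref{eq:link}), $\Prob(q_x=0)=aT+O(a^{-1/2})$, and the
law of $q_x$ is symmetric. The law of $q_W$ is therefore within
$C|W|a^{-1/2}$, in total variation, of
\begin{equation}
aT\,\delta_0+\frac{1-aT}2\,(\delta_1+\delta_{-1}).
\end{equation}
This is the one-step replica symmetry breaking distribution of a spin-flip
symmetric random energy model with glass temperature $1/a$
\cite{Derrida}. It is a local statement: the thermodynamic limit is taken
first, and the error is small for a given window when $r$ is large.

\section{Conclusions}
\label{sec:concl}

We have proved that a nearest-neighbor BC spin glass on the cubic lattice
has a first order inverse transition. The density, the entropy and the
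link overlap all jump, and the paramagnet lies on the cold side. The model
has no ferromagnetic bias and no biquadratic attraction, so its surface
tension comes from the random exchange alone. For large $r$, the
thermodynamic behavior that Ref.~\cite{LPC} observed on small lattices
thus survives the disorder fluctuations on all length scales.

The result has three limitations. First, the couplings are Gaussian, and
the threshold $r_0$ is large and has not been computed. The model with
$r=1$ and $\pm1$ bonds is not covered. Second, the freezing that we prove
is local. We have not shown that $\E q_s^2$ stays positive as $L\to\infty$
in the dense phase; the corresponding question for the Edwards-Anderson
model is also open \cite{Pei}. Third, we treat only $T\le T_0$, and the
inverse character only for $T\ge r^{-1/2}$. The tricritical point and the
continuous line studied in Ref.~\cite{LPC} lie outside the scope of the
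proof.

\end{document}
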